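\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\df}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Duality for Legendrian contact homology from the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sabloff's duality theorem for the linearized
contact homology of Legendrian knots in $\rr^3$. The proof is linear
algebra on a single front diagram. The linearized cohomology is computed
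by gluing spaces of strictly upper triangular matrices, the duality
pairing is a sum of traces, and this pairing is perfect because its
matrix is unitriangular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Legendrian contact homology}

Chekanov \cite{chv} and Eliashberg \cite{eli} attached a differential
graded algebra (DGA) over $\ff=\zz/2$ to each Legendrian knot in the
standard contact $\rr^3$. An augmentation reduces this DGA to a finite
dimensional chain complex, and Chekanov used the homology of that complex
to separate knots that the classical invariants cannot. Sabloff
discovered that the homology is almost symmetric about degree zero.

\begin{thm}[Sabloff \cite{duality}]\label{thm:main}
Let $K$ be a Legendrian knot in the standard contact $\rr^3$, let $\eps$
be an augmentation of its Chekanov--Eliashberg DGA, and let $h_n$ be the
dimension of the $\eps$--linearized homology in degree $n$. Then
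\[
  h_n=h_{-n}\quad\text{for } |n|>1, \qquad\qquad h_1=h_{-1}+1 .
\]
\end{thm}

The proof in \cite{duality} works with a link made of perturbed copies of
$K$. One sorts the disks of this link into thick and thin types,
identifies the pieces of its linearized complex, and shows that a mapping
cone is acyclic by pulling the copies apart. This strategy also underlies
the exact sequence of Ekholm, Etnyre and Sabloff \cite{ees}, its
bilinearized form due to Bourgeois and Chantraine \cite{bc}, and the
concise categorical version of Ng, Rutherford, Shende, Sivek and Zaslow
\cite[Proposition 5.4]{nrssz}. Chen \cite{chen} and Ma and Sabloff
\cite{ms} have given $A_\infty$ refinements. In other settings, Fuchs and
Rutherford \cite{fr} derived the symmetry from Alexander duality for knots
with a generating family, and Li \cite{li} proved a version for microlocal
sheaves.

The purpose of this paper is to prove Theorem~\ref{thm:main} without a
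second copy of the knot, a perturbation, or any disks beyond those that
define the differential. Nor are generating families or sheaves needed.
We take three standard facts from the literature, all older than the
duality theorem: every knot has a plat front, Ng's formula gives the
differential of such a front, and the set of linearized homologies is an
invariant of the knot. They are stated in Section~\ref{sec:background}.
Everything else is proved here.

\subsection{Morse-theoretic motivation}

In Morse theory, Poincar\'e duality comes from replacing $f$ by $-f$. The
corresponding operation here is to read a front from right to left instead
of from left to right.

Think of a front as the graph of the critical values of a family of
functions. An augmentation supplies an algebraic model for the Morse
complexes of this family, namely one acyclic complex $(V,D)$ together with
an ordered basis of $V$ on each vertical slice. The endomorphisms that are
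strictly upper triangular on the $j$th slice form a complex $U_j$. Gluing
$U_0,\dots,U_N$ in a row produces a complex $M$ that computes the
linearized cohomology. The quotients $M/U_N$ and $M/U_0$ each have one
generator per crossing, and they represent the two directions of reading.
They are dual to each other under the pairing
\[
  \langle x,y\rangle=\sum_{i<j}\tr(x_iy_j).
\]
The two ends $U_0$ and $U_N$ have cohomology only in degree $1$, and each
contributes the same single class to $H^1(M)$. This class is nonzero
because a projection of rank one has trace $1$, while a nilpotent matrix
has trace $0$.

Several ingredients have appeared before. The matrices of
Section~\ref{ssec:transfer} are a form of K\'alm\'an's path matrices
\cite{kalman} and of the half-disk counts in Sivek's bordered DGA
\cite{sivek}. After augmentation they give a Morse complex sequence in the
sense of Pushkar and Henry \cite{henry}. Descriptions of the linearized
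theory by vertical chords and by Morse complexes, due to Henry and
Rutherford \cite{hr} and to the authors of \cite{nrssz}, are the closest
precursors of $M$. Gluing a row of isotropic subspaces along consecutive
intersections, and pairing by a sum over $i<j$, is the device used by
Thomas \cite{thomas} for the Maslov index. Similar sums of traces define
Mellit's $2$--form on braid varieties \cite{mellit,cggs}. To our
knowledge, their combination into a proof of Theorem~\ref{thm:main} is
new.

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:glued}
constructs $M$ and compares it with the linearized complex, and
Section~\ref{sec:duality} proves the theorem. Section~\ref{sec:fc}, on
which the proof does not depend, extracts a formula for a fundamental
cycle.

\section{Background notions}\label{sec:background}

\subsection{Plat fronts}

A front is a \emph{plat} if its left cusps share one $x$ coordinate, its
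right cusps share another, and its crossings have distinct $x$
coordinates. Pushing the cusps outward by Reidemeister moves turns any
front into a plat; see \cite{fuchs} and \cite[Section 2.3]{ng}.

Label the crossings of a plat $q_1,\dots,q_N$ from left to right and the
right cusps $c_1,\dots,c_m$ from top to bottom. Choose vertical
\emph{slices} $0,\dots,N$ between the left and right cusps so that $q_j$
lies between slices $j-1$ and $j$. Each slice meets the front in $2m$
\emph{positions}, numbered from the top. The crossing $q_j$ exchanges
positions $p_j$ and $p_j+1$. On either side, the $i$th cusp joins
positions $2i-1$ and $2i$.

The rotation number $r(K)$ is half the difference between the numbers of
cusps traversed downward and upward. A \emph{Maslov potential} assigns an
element of $\zz/2r(K)$ to each strand so that, at every cusp, the upper
strand exceeds the lower by $1$. Fix one that is even on the strands
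oriented to the right, and write $\mu_j(a)$ for its value at position $a$
of slice $j$.

\subsection{The Chekanov--Eliashberg DGA}

Let $A$ be the $\ff$--vector space with basis $\{q_j\}\cup\{c_i\}$, graded
by
\[
  |q_j|=\mu_{j-1}(p_j)-\mu_{j-1}(p_j+1),\qquad |c_i|=1,
\]
and let $\alg$ be its unital tensor algebra.

A \emph{half-disk} ending at positions $a<b$ of slice $j$ is the region
between two paths in the front that start at a common left cusp, run to
the right without meeting again, and end at $a$ and $b$. At a crossing, a
path either goes straight or turns a corner. A corner is allowed only if
the region covers exactly one quadrant there. The \emph{word} of a
half-disk is the product of its corners, read counterclockwise from its
right edge. Let $W_j$ be the strictly upper triangular matrix over $\alg$
whose entry $W_j(a,b)$ is the sum of these words. Ng's description of the
Chekanov--Eliashberg differential \cite[Section 2.3]{ng} reads
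\begin{equation}\label{eq:ng}
  \df q_j=W_{j-1}(p_j,p_j+1),\qquad \df c_i=1+W_N(2i-1,2i).
\end{equation}

\subsection{Linearized contact homology}

An \emph{augmentation} is a unital algebra map $\eps\colon\alg\to\ff$ that
satisfies $\eps\df=0$ and vanishes on generators of nonzero degree. For a
generator $q$, let $\df_1q$ be the linear part of $\df q$ after each
generator $q'$ has been replaced by $q'+\eps(q')$. Then $(A,\df_1)$ is a
chain complex, and $h_n=\dim H_n(A,\df_1)$. Chekanov \cite{chv} proved
that the set of polynomials $\sum h_nt^n$, taken over all augmentations,
is invariant under Legendrian isotopy. It therefore suffices to prove
Theorem~\ref{thm:main} for a plat. Fix a plat and an augmentation $\eps$
from now on.

We use the dual complex $(A^*,\delta)$, where $\delta\xi=\xi\circ\df_1$
and the dual of a generator has the degree of that generator. Thus
$h_n=\dim H^n(A^*)$. For $\xi\in A^*$, define an algebra map
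$\eps_\xi\colon\alg\to\ff[s]/(s^2)$ on generators by
$\eps_\xi(q)=\eps(q)+s\,\xi(q)$. The definition of $\df_1$ says that
\begin{equation}\label{eq:dual}
  \eps_\xi(\df q)=s\,(\delta\xi)(q).
\end{equation}

\begin{exa}\label{ex:8}
The plat with $m=2$ and $(p_1,\dots,p_7)=(2,1,1,1,2,2,2)$ is a figure
eight knot. Its crossings have degrees $-1,0,0,0,1,-1,1$. There is an
augmentation that sends $q_3$ and $q_4$ to $1$ and the other generators to
$0$. Its nonzero linearized differentials are
\[
  \df_1q_2=q_1,\qquad \df_1q_5=q_3+q_4,\qquad
  \df_1c_1=q_3,\qquad \df_1c_2=q_4 .
\]
The homology has basis $[q_6]$, $[q_7]$, $[q_5+c_1+c_2]$, so $h_{-1}=1$
and $h_1=2$.
\end{exa}

\section{The glued complex}\label{sec:glued}

Matrices are $2m\times 2m$, the matrix units are $E_{ab}$, and
$[x,y]=xy+yx$. When a crossing $q_j$ is under discussion, we abbreviate
$p=p_j$ and $E=E_{p,p+1}$, and write $\sigma$ both for the transposition
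of $p$ and $p+1$ and for its permutation matrix. Note that $E^2=0$, so
$1+\lambda E$ is its own inverse for any coefficient $\lambda$.

\subsection{Passing a crossing}\label{ssec:transfer}

\begin{lem}\label{lem:transfer}
We have $W_0=\sum_iE_{2i-1,2i}$, and for $j\geq1$ we have $W_j(p,p+1)=0$
and
\begin{equation}\label{eq:transfer}
  W_j=\sigma(1+q_jE)\,\bigl(W_{j-1}+(\df q_j)E\bigr)\,(1+q_jE)\sigma .
\end{equation}
\end{lem}

\begin{proof}
The formula for $W_0$ is immediate. The two paths of a half-disk cannot
meet at $q_j$, so $W_j(p,p+1)=0$. A lower path can turn at $q_j$ only in
position $p$, and an upper path only in position $p+1$. Hence, for $a<p$
and $b>p+1$,
\begin{align*}
  W_j(a,p)&=W_{j-1}(a,p+1)+W_{j-1}(a,p)\,q_j, &
  W_j(a,p+1)&=W_{j-1}(a,p),\\
  W_j(p+1,b)&=W_{j-1}(p,b)+q_j\,W_{j-1}(p+1,b), &
  W_j(p,b)&=W_{j-1}(p+1,b),
\end{align*}
and the remaining entries do not change. By \eqref{eq:ng}, adding
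$(\df q_j)E$ clears the $(p,p+1)$ entry of $W_{j-1}$. The outer factors in
\eqref{eq:transfer} then perform exactly these row and column operations.
\end{proof}

Put $D_j=\eps(W_j)$, $B_j=(1+\eps(q_j)E)\sigma$ and $P_j=B_1\cdots B_j$,
with $P_0=1$. Applying $\eps$ to \eqref{eq:transfer} gives
$D_j=B_j^{-1}D_{j-1}B_j$. The $D_j$ are therefore the matrices of a single
endomorphism
\[
  D=D_0=P_jD_jP_j^{-1}
\]
of $V=\ff^{2m}$, and $D^2=0$. Call $P_j^{-1}xP_j$ the \emph{$j$--matrix}
of $x\in\End(V)$, and let $E^j_{ab}$ be the endomorphism whose $j$--matrix
is $E_{ab}$. By \eqref{eq:ng} and $\eps\df=0$,
\begin{equation}\label{eq:ends}
  D_0(2i-1,2i)=D_N(2i-1,2i)=1\qquad(1\le i\le m).
\end{equation}

Grade $V$ by giving the $a$th standard basis vector degree $\mu_0(a)$.
Since $\eps(q_j)=0$ unless the strands at $q_j$ have equal potential,
induction on $j$ shows that the $a$th column of $P_j$ is homogeneous of
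degree $\mu_j(a)$. So $E^j_{ab}$ has degree $\mu_j(a)-\mu_j(b)$, and $D$
has degree $1$.

The next fact is known \cite{rulings}, but it is quick to reprove.

\begin{lem}\label{lem:rot}
We have $r(K)=0$, so all gradings take values in $\zz$.
\end{lem}

\begin{proof}
Fix $j\in\{0,N\}$ and a parity, and consider the cusps next to slice $j$
whose lower strand has that parity. By \eqref{eq:ends}, the corresponding
rows $2i-1$ and columns $2i$ of $D_j$ form a unitriangular submatrix. So
the number of these cusps is at most the rank of $D$ on the part of $V$ of
that parity. The two cusp counts add up to $m$, and so do the two ranks,
so equality holds. Thus, for each parity of the lower strand, there are as
many left cusps as right cusps. Left and right cusps of the same parity
are traversed in opposite vertical directions, so $r(K)=0$.
\end{proof}

\subsection{Generators of the complex}

Let $U_j\subset\End(V)$ consist of the endomorphisms whose $j$--matrix is
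strictly upper triangular. It contains $D$ and is a cochain complex with
differential $[D,\cdot\,]$. Attach two endomorphisms to each crossing:
\[
  f_j=E^{j-1}_{p,p+1}\in U_{j-1},\qquad g_j=E^{j}_{p,p+1}\in U_j .
\]

The strictly upper triangular matrices with zero $(p,p+1)$ entry are those
that are strictly upper triangular in blocks, where $\{p,p+1\}$ is one
block and the other blocks are singletons. The matrix $B_j$ is block
diagonal, so conjugation by it preserves this space. Consequently, the
vanishing of the $(p,p+1)$ entry defines the same subspace $Z_j$ in
$U_{j-1}$ (using $(j-1)$--matrices) as in $U_j$ (using $j$--matrices). It
is a subcomplex, because a product of strictly upper triangular matrices
vanishes on the superdiagonal. We have
\begin{equation}\label{eq:local}
  U_{j-1}=Z_j\oplus\ff f_j,\qquad U_j=Z_j\oplus\ff g_j,\qquad
  \tr(f_jg_j)=1,
\end{equation}
where the last equation follows from $E^2=0$:
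\[
  \tr(f_jg_j)=\tr(EB_jEB_j^{-1})=\tr(E\sigma E\sigma)=\tr(E_{pp})=1 .
\]

\begin{defn}
The \emph{glued complex} $(M,d)$ is the quotient of
$U_0\oplus\dots\oplus U_N$ that identifies, for each $j$, the copy of
$Z_j$ in $U_{j-1}$ with the copy in $U_j$. Write $\iota_j\colon U_j\to M$
for the natural maps, so that
\[
  \iota_{j-1}(z)=\iota_j(z)\quad\text{for } z\in Z_j,\qquad\qquad
  d\,\iota_j(x)=\iota_j([D,x]).
\]
\end{defn}

\begin{lem}\label{lem:bases}
The maps $\iota_0$ and $\iota_N$ embed $U_0$ and $U_N$ in $M$. The
elements $\iota_{j-1}(f_j)$ form a basis of $M/U_N$, and the elements
$\iota_j(g_j)$ form a basis of $M/U_0$.
\end{lem}

\begin{proof}
Let $k$ be the common dimension of the $U_j$. Counting generators and
relations gives $\dim M\geq(N+1)k-N(k-1)=k+N$. By \eqref{eq:local},
$\iota_{j-1}(U_{j-1})\subset\iota_j(U_j)+\ff\,\iota_{j-1}(f_j)$. So the
$N$ elements $\iota_{j-1}(f_j)$ and the image of a basis of $U_N$ span
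$M$, and hence form a basis. The other end is symmetric.
\end{proof}

\subsection{The differential}

Cut matrices into $2\times2$ blocks along the pairs $\{2i-1,2i\}$, and let
$R$ be the space of matrices that are strictly upper triangular in these
blocks. Equivalently, $R$ consists of the strictly upper triangular
matrices whose $(2i-1,2i)$ entries all vanish. For $j\in\{0,N\}$, let
$R_j\subset U_j$ consist of the endomorphisms with $j$--matrix in $R$.
Looking at the superdiagonal again shows that $[D,U_j]\subset R_j$.

\begin{prop}\label{prop:compare}
The map
\[
  \Phi(\xi)=\sum_j\xi(q_j)\,\iota_{j-1}(f_j)
           +\sum_i\xi(c_i)\,\iota_N(E^N_{2i-1,2i})
\]
is an isomorphism of cochain complexes from $A^*$ to $M/R_N$.
\end{prop}

\begin{proof}
The map preserves degree, and it is bijective by Lemma~\ref{lem:bases}.
Fix $\xi$ and write $\eps_\xi(W_j)=D_j+sY_j$. Apply $\eps_\xi$ to
\eqref{eq:transfer}, use \eqref{eq:dual}, and compare coefficients of $s$:
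\[
  Y_j=B_j^{-1}\bigl(Y_{j-1}+(\delta\xi)(q_j)\,E
      +\xi(q_j)\,[D_{j-1},E]\bigr)B_j .
\]
In terms of $y_j=P_jY_jP_j^{-1}\in U_j$, this says that
\[
  y_j=y_{j-1}+(\delta\xi)(q_j)\,f_j+\xi(q_j)\,[D,f_j],\qquad y_0=0 .
\]
Since $W_j(p,p+1)=0$, we have $y_j\in Z_j$, and so
$\iota_{j-1}(y_j)=\iota_j(y_j)$. Applying $\iota_{j-1}$ to the recursion
and summing over $j$ therefore gives
\[
  \iota_N(y_N)+\sum_j(\delta\xi)(q_j)\,\iota_{j-1}(f_j)
  =d\sum_j\xi(q_j)\,\iota_{j-1}(f_j).
\]
By \eqref{eq:ng} and \eqref{eq:dual}, $Y_N(2i-1,2i)=(\delta\xi)(c_i)$, so
the left side is $\Phi(\delta\xi)$ modulo $R_N$. The right side is
$d\Phi(\xi)$ modulo $R_N$, because $[D,U_N]\subset R_N$.
\end{proof}

\section{The proof of duality}\label{sec:duality}

\subsection{The pairing}

\begin{prop}\label{prop:pairing}
For every $n$, $\dim H^{n}(M/U_0)=\dim H^{-n}(M/U_N)$.
\end{prop}

\begin{proof}
For $x=(x_i)$ and $y=(y_j)$ in $U_0\oplus\dots\oplus U_N$, set
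\[
  \langle x,y\rangle=\sum_{i<j}\tr(x_iy_j).
\]
Moving an element $z\in Z_j$ from summand $j-1$ to summand $j$ changes
this sum by $\tr(zy_j)$ if done in $x$, and by $\tr(x_{j-1}z)$ if done in
$y$. Both are traces of strictly upper triangular matrices, so both
vanish. Moreover, the sum involves neither $x_N$ nor $y_0$. It therefore
defines a pairing
\[
  M/U_N\times M/U_0\longrightarrow\ff .
\]

In the bases of Lemma~\ref{lem:bases}, the entry
$\langle\iota_{i-1}(f_i),\iota_j(g_j)\rangle$ is $0$ for $i>j$, and it is
$\tr(f_jg_j)=1$ for $i=j$. So the pairing is perfect. An endomorphism of
nonzero degree has trace zero, so degree $-n$ pairs only with degree $n$.
Finally, $\tr([D,x_i]\,y_j)=\tr(x_i\,[D,y_j])$ gives
$\langle dx,y\rangle=\langle x,dy\rangle$. The two complexes are thus dual
to each other.
\end{proof}

\subsection{The cusps}

Let $T=\sum_iE_{2i,2i-1}$ be the transpose of $D_0$. It is block diagonal,
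and $[D_0,T]=1$.

\begin{lem}\label{lem:acyclic}
For $j\in\{0,N\}$, the complex $R_j$ is acyclic. Hence $H^*(U_j)=U_j/R_j$
lies in degree $1$ and has the basis $\{E^j_{2i-1,2i}\}$, with one element
for each cusp next to slice $j$.
\end{lem}

\begin{proof}
Work with $j$--matrices. By \eqref{eq:ends}, $D_j\in D_0+R$, so
$u=[D_j,T]$ lies in $1+R$. Thus $u$ is invertible with $u^{-1}\in1+R$, and
$u$ commutes with $D_j$ because $D_j^2=0$. If $x\in R$ satisfies
$[D_j,x]=0$, then $Tu^{-1}x\in R$ and
\[
  [D_j,Tu^{-1}x]=[D_j,T]\,u^{-1}x=x .
\]
The second statement follows, since the differential on $U_j/R_j$ is zero.
\end{proof}

\begin{lem}\label{lem:class}
For $j\in\{0,N\}$, the map $H^1(U_j)\to H^1(M)$ has rank one.
\end{lem}

\begin{proof}
For any slice $j$ and position $a$, the $j$--matrix of $[D,E^j_{aa}]$
consists of the $a$th row and the $a$th column of $D_j$. This is a cocycle
of degree $1$ in $U_j$, although $E^j_{aa}$ itself is not in $U_j$. Let
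$\gamma_{j,a}\in H^1(M)$ be its class.

At an end $j\in\{0,N\}$, equation \eqref{eq:ends} shows that
$[D,E^j_{aa}]\equiv E^j_{2i-1,2i}$ modulo $R_j$ for both $a=2i-1$ and
$a=2i$. By Lemma~\ref{lem:acyclic}, the $\gamma_{j,a}$ span the image of
$H^1(U_j)$, and the two positions at a cusp give the same class.

At a crossing $q_j$, we have $[D,E^j_{\sigma(a)\sigma(a)}]\in Z_j$ because
$D_j(p,p+1)=0$. Also
\[
  B_jE_{\sigma(a)\sigma(a)}B_j^{-1}
  =(1+\eps(q_j)E)\,E_{aa}\,(1+\eps(q_j)E)=E_{aa}+\lambda E
\]
for some $\lambda\in\ff$. In other words,
$E^j_{\sigma(a)\sigma(a)}=E^{j-1}_{aa}+\lambda f_j$. It follows that
\[
  \iota_j\bigl([D,E^j_{\sigma(a)\sigma(a)}]\bigr)
  =\iota_{j-1}\bigl([D,E^{j-1}_{aa}]\bigr)+\lambda\,d\,\iota_{j-1}(f_j),
\]
so $\gamma_{j,\sigma(a)}=\gamma_{j-1,a}$. Thus $\gamma_{j,a}$ does not
change as we travel along the knot. Since $K$ is connected, all the
$\gamma_{j,a}$ equal a single class $\gamma$.

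To see that $\gamma\neq0$, define $\tau\colon M\to\ff$ by
$\tau(\iota_j(x))=\tr(Tx)$. For any $x\in\End(V)$,
\begin{equation}\label{eq:trace}
  \tr(T\,[D,x])=\tr([D,T]\,x)=\tr(x).
\end{equation}
Elements of $U_j$ have trace $0$, so $\tau$ vanishes on coboundaries. The
projection $E^j_{aa}$ has trace $1$, so $\tau(\gamma)=1$.
\end{proof}

\subsection{Proof of duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:compare} and the acyclicity of $R_N$ give
$h_n=\dim H^n(M)$. Let $j\in\{0,N\}$ and $n\neq0$. Then $H^{n+1}(U_j)=0$
by Lemma~\ref{lem:acyclic}, so the sequence
\[
  H^n(U_j)\longrightarrow H^n(M)\longrightarrow H^n(M/U_j)
  \longrightarrow0
\]
is exact. By Lemmas~\ref{lem:acyclic} and \ref{lem:class}, the first map
has rank one if $n=1$ and is zero otherwise. Hence
Proposition~\ref{prop:pairing} gives
\begin{align*}
  h_n&=\dim H^n(M/U_0)=\dim H^{-n}(M/U_N)=h_{-n}\qquad(n>1),\\
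  h_1-1&=\dim H^1(M/U_0)=\dim H^{-1}(M/U_N)=h_{-1}. \qedhere
\end{align*}
\end{proof}

\section{The fundamental class}\label{sec:fc}

Sabloff \cite[Section 5.1]{duality} accounts for the extra dimension in
degree $1$ by a fundamental class, whose representatives involve the right
cusps and possibly some crossings. The trace gives a closed formula for a
cycle of this kind. Let $\Theta$ be the endomorphism with $N$--matrix
$Tu^{-1}$, where $u=[D_N,T]$.

\begin{prop}
The chain $\kappa=\sum_ic_i+\sum_j\tr(\Theta f_j)\,q_j$ is a cycle of
degree $1$ in $(A,\df_1)$ that pairs to $1$ with $\gamma$.
\end{prop}

\begin{proof}
The endomorphism $\Theta$ has degree $-1$ and satisfies $[D,\Theta]=1$. As
in \eqref{eq:trace}, the functional $\iota_j(x)\mapsto\tr(\Theta x)$
vanishes on coboundaries and takes the value $1$ on $\gamma$. Since
$Tu^{-1}\in T+R$, it vanishes on $R_N$ and takes the value $1$ on each
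$E^N_{2i-1,2i}$. Its composition with $\Phi$ is therefore evaluation on
$\kappa$.
\end{proof}

\begin{exa}
In Example~\ref{ex:8}, $D_7=E_{12}+E_{34}+E_{14}$ and
$Tu^{-1}=E_{21}+E_{43}+E_{23}$. The crossings of degree $1$ have
$f_5=f_7=E^7_{32}$, so $\kappa=c_1+c_2+q_5+q_7$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{bc} F.~Bourgeois and B.~Chantraine, \emph{Bilinearized Legendrian
contact homology and the augmentation category}, J. Symplectic Geom.
\textbf{12} (2014), 553--583.

\bibitem{cggs} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental,
\emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem{chv} Yu.~Chekanov, \emph{Differential algebra of Legendrian
links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{chen} Z.~Chen, \emph{$A_\infty$ Sabloff duality via the LSFT
algebra}, arXiv:2410.20523.

\bibitem{ees} T.~Ekholm, J.~Etnyre and J.~Sabloff, \emph{A duality exact
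sequence for Legendrian contact homology}, Duke Math. J. \textbf{150}
(2009), 1--75.

\bibitem{eli} Ya.~Eliashberg, \emph{Invariants in contact topology}, Doc.
Math., Extra Vol. ICM II (1998), 327--338.

\bibitem{fuchs} D.~Fuchs, \emph{Chekanov--Eliashberg invariant of
Legendrian knots: existence of augmentations}, J. Geom. Phys. \textbf{47}
(2003), 43--65.

\bibitem{fr} D.~Fuchs and D.~Rutherford, \emph{Generating families and
Legendrian contact homology in the standard contact space}, J. Topol.
\textbf{4} (2011), 190--226.

\bibitem{henry} M.~B.~Henry, \emph{Connections between Floer-type
invariants and Morse-type invariants of Legendrian knots}, Pacific J.
Math. \textbf{249} (2011), 77--133.

\bibitem{hr} M.~B.~Henry and D.~Rutherford, \emph{A combinatorial DGA for
Legendrian knots from generating families}, arXiv:1106.3357.

\bibitem{kalman} T.~K\'alm\'an, \emph{Braid-positive Legendrian links},
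arXiv:math/0608457.

\bibitem{li} W.~Li, \emph{Estimating Reeb chords using microlocal sheaf
theory}, arXiv:2106.04079.

\bibitem{ms} J.~Ma and J.~Sabloff, \emph{Weak relative Calabi--Yau
structures for Legendrian contact homology}, arXiv:2509.02485.

\bibitem{mellit} A.~Mellit, \emph{Cell decompositions of character
varieties}, arXiv:1905.10685.

\bibitem{ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology
\textbf{42} (2003), 55--82.

\bibitem{nrssz} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow,
\emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020),
2149--2286.

\bibitem{rulings} J.~Sabloff, \emph{Augmentations and rulings of
Legendrian knots}, Int. Math. Res. Not. (2005), 1157--1180.

\bibitem{duality} J.~Sabloff, \emph{Duality for Legendrian contact
homology}, Geom. Topol. \textbf{10} (2006), 2351--2381.

\bibitem{sivek} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra},
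J. Topol. \textbf{4} (2011), 73--104.

\bibitem{thomas} T.~Thomas, \emph{The Maslov index as a quadratic space},
Math. Res. Lett. \textbf{13} (2006), 985--999.

\end{thebibliography}

\end{document}
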